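\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{warning}[theorem]{Warning}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Disk}{\mathsf{Disk}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\BP}{\mathrm{BP}}
\newcommand{\BPn}[1]{\mathrm{BP}\langle #1\rangle}
\newcommand{\BU}{\mathrm{BU}}
\newcommand{\BSU}{\mathrm{BSU}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
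\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{Disk Algebras from Wilson Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct construction of the disk algebra structures that
Devalapurkar, Hahn, Lawson, Senger, and Wilson found on $\BP$, $\BPn{n}$,
$X(n)$, and $\mathbb{S}[x_{2n}]$. Each of $\BP$ and $\BPn{n}$ is obtained as a
single relative tensor product of group rings of Wilson spaces. This removes the
need for the Basterra--Mandell idempotent and for the deformation theory of
Hahn--Wilson. It also shows that $\BP$ is an $\E_5$-$\MU$-algebra.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Calculations in algebraic $K$-theory often pass through topological Hochschild
homology relative to a well-chosen base $A$. In order that $\THH(-/A)$ carry a
circle action, one asks for the $\E_2$-structure on $A$ to be invariant under
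rotations of the plane. In the language of \cite{AF}, $A$ should be a
$\Disk_2^{\BU(1)}$-algebra. Structures of this kind were constructed on four
basic families of ring spectra in \cite{DHLSW}. We give a simpler proof of the
main theorem of that paper, in the following form. By an $\MU$-algebra we always
mean an algebra in $\MU$-modules.

\begin{theorem}[Theorem \ref{thm:bp}, Theorem \ref{thm:bpn}, Corollary
\ref{cor:xn}, Corollary \ref{cor:poly}]\label{thm:main}
Let $p$ be any prime.
\begin{enumerate}
\item $\BP$ is a $\Disk_5^{\BU(2)}$-$\MU$-algebra, and hence a
$\Disk_4^{\BU(2)}$-$\MU$-algebra.
\item There is a tower $\cdots\to\BPn{1}\to\BPn{0}$ of
$\Disk_3^{\BU(1)}$-$\MU$-algebras whose $n$th term is a form of $\BPn{n}$.
\item Ravenel's spectrum $X(n)$ is a $\Disk_2^{\BU(1)}$-algebra for every
$n\ge 0$.
\item The polynomial algebra $\mathbb{S}[x_{2n}]$ is a
$\Disk_2^{\BU(1)}$-algebra for every $n\in\Z$.
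\end{enumerate}
\end{theorem}

For (1) and (2) we must kill a list of polynomial generators of the homotopy of
$R=\MU_{(p)}$. Let $W$ be a product of spaces $\Omega^\infty\Sigma^{2j}\MU$. The
group ring $R[W]$ has polynomial homotopy. The even deloopings of $W$ have even
cells, so maps out of $R[W]$ meet no obstructions, either to their construction
or to being made rotation invariant. The one defect of $R[W]$ is that it has too
many generators. We therefore adjoin the surplus to the target, using a second
such space $W'$, and form
\[
R[W']\otimes_{R[W]}R.
\]
Finding the map $R[W]\to R[W']$ is a problem in linear algebra over
$\mathbb{F}_p$, involving one operator.

\begin{remark}
In \cite{DHLSW}, part (1) rests on the $\E_4$-idempotent of Basterra--Mandell
\cite{BM}, which comes from $\E_4$-Quillen homology of Postnikov towers. Part
(2) is proved by repeating equivariantly the double induction of Hahn--Wilson
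\cite[\S 2]{HW}, with its enveloping algebras and cotangent complexes. We use
neither construction, nor the existence theorems they prove. Our computational
inputs are four classical results: Wilson's theorem on
$\Omega^\infty\Sigma^{2j}\MU$, B\"okstedt periodicity, Milnor's calculation of
$\pi_*\MU$, and a proposition of Milnor--Moore.

Part (1) is stronger than \cite[Corollary 4.2]{DHLSW}, which gives a
$\Disk_4^{\BU(2)}$-algebra \emph{under} $\MU$. To our knowledge, $\BP$ was not
previously known to be $\E_5$. For upper bounds on its commutativity, see
\cite{Lawson,Senger}.
\end{remark}

\begin{remark}
Several ideas below are borrowed. Lemma \ref{lem:loops}, the use of evenness to
produce fixed points, and the Thom spectrum approach to (3) and (4) come from
\cite{DHLSW}; our Section \ref{sec:thom} only shortens their treatment.
Chadwick--Mandell \cite{CM} adjust $\E_4$-maps out of $\MU$ one degree at a time,
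as we do in Lemma \ref{lem:adjust}. Hahn--Raksit--Wilson \cite{HRW} use Wilson
spaces to adjoin polynomial generators to $\E_\infty$-rings; see also \cite{QZ}.
Our operator $\Phi$ encodes the power operation studied in \cite[\S 2.4]{HW},
and the injectivity in Lemma \ref{lem:mu} also follows from the calculations
there. The closest precedents for the displayed formula are the
$\E_1$-quotients of Basu--Sagave--Schlichtkrull \cite{BSS}, and Cranford's
description of $\Z_{(p)}$ as an $\E_3$-$\MU_{(p)}$-Thom spectrum
\cite[Theorem A]{Cranford}. Both are Thom spectra over $\mathrm{SU}$.
\end{remark}

\section{Review of Disk Algebras}

\subsection{Definitions}
Let $V=\C^m\oplus\R^l$, of real dimension $d$, with $G=\mathrm{U}(m)$ acting on
the first summand. We abbreviate $\Disk_d^{\B G}$ to $\Disk_V$. This is the
symmetric monoidal $\infty$-category of finite disjoint unions of $d$-disks with
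tangential $G$-structure, and embeddings between them \cite{AF}. A
\emph{$\Disk_V$-algebra} is a symmetric monoidal functor out of $\Disk_V$.
Equivalently, it is an algebra over a unital operad of framed little disks,
whose category of colors is $\B G$.

A $\Disk_V$-algebra has an underlying $\E_d$-algebra. Commutative algebras and
$\Disk_{V\oplus\R}$-algebras restrict to $\Disk_V$-algebras. Unless we say
otherwise, a commutative algebra carries this restricted structure.

\begin{construction}\label{con:tensor}
Let $R$ be an $\E_\infty$-ring. Taking products of disks with intervals makes a
$\Disk_{V\oplus\R}$-$R$-algebra into an associative algebra in
$\Disk_V$-$R$-algebras. Tensor products and geometric realizations of the latter
are formed on underlying modules \cite[\S\S 3.2.3--3.2.4]{HA}. So, for a span
$A\leftarrow P\to A'$ of $\Disk_{V\oplus\R}$-$R$-algebras, the bar construction
$A\otimes_PA'$ is a $\Disk_V$-$R$-algebra, functorially in the span.
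\end{construction}

\subsection{Disk algebras in spaces}
Let $X$ be a pointed space with $G$-action. Sending a disk to the compactly
supported sections of its associated $X$-bundle defines a $\Disk_V$-algebra
$\Omega^VX$, naturally in $X$. Its underlying $\E_d$-space is $\Omega^dX$
(cf.\ \cite{SW}).

\begin{lemma}\label{lem:loops}
For a spectrum $E$, there is an equivalence of $\Disk_V$-algebras
$\Omega^V\Omega^\infty\Sigma^VE\simeq\Omega^\infty E$ refining the usual one of
$\E_d$-spaces.
\end{lemma}
\begin{proof}
Both sides are obtained by applying $\Omega^\infty$ to $\Disk_V$-algebras in
$(\Sp,\oplus)$. This monoidal structure is cocartesian, so algebras over a
unital operad are the same as functors on its category of colors
\cite[2.4.3.9]{HA}. The two functors on $\B G$ are $\Omega^V\Sigma^VE$ and the
constant functor $E$, and these agree.
\end{proof}

A spectrum is \emph{even} if its odd homotopy groups vanish. A space has
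\emph{even cells} if it is equivalent to a connected CW complex with cells in
even dimensions only. This holds for any simply connected space whose integral
homology is free, of finite type, and concentrated in even degrees.

\begin{lemma}\label{lem:even}
Let $X$ have even cells, and let $F$ be a local system of even spectra on $X$.
Then the spectrum of sections of $F$ is even, and evaluation at a point is
surjective on homotopy groups.
\end{lemma}
\begin{proof}
Restriction of sections from one even skeleton to the previous one has even
fiber. By induction, the sections over each skeleton are even and each
restriction is surjective on homotopy groups. Now pass to the limit, where
$\lim^1$ vanishes.
\end{proof}

\begin{proposition}\label{prop:refine}
Suppose that $d$ is even, $E$ is an even spectrum, and $X$ is a pointed space
with even cells and trivial $G$-action. For any pointed map
$f\colon X\to\Omega^\infty\Sigma^dE$, the $\E_d$-map $\Omega^df$ refines to a
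map of $\Disk_V$-algebras $\Omega^VX\to\Omega^\infty E$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:even}, $F=\mathrm{map}(\Sigma^\infty X,\Sigma^VE)$ is even.
Since $\B G$ has even cells, the same lemma shows that $\pi_0F^{hG}\to\pi_0F$ is
surjective. Thus $f$ refines to an equivariant pointed map
$X\to\Omega^\infty\Sigma^VE$. Apply $\Omega^V$ and Lemma \ref{lem:loops}.
\end{proof}

\section{Thom Spectra}\label{sec:thom}

The Thom spectrum functor $\mathsf{Spaces}_{/\Pic(\Sp)}\to\Sp$ is symmetric
monoidal \cite{ABG}, and the $J$-homomorphism
$\Omega^\infty\mathrm{ku}=\Z\times\BU\to\Pic(\Sp)$ is an $\E_\infty$-map. A map
of $\Disk_\C$-algebras $Y\to\Z\times\BU$ therefore has a $\Disk_\C$-algebra as
its Thom spectrum. Proposition \ref{prop:refine}, with $E=\mathrm{ku}$, produces
such a map $\Omega^\C X\to\Z\times\BU$ from any pointed map $X\to\BU$ whose
source has even cells.

\begin{corollary}\label{cor:xn}
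$X(n)$ is a $\Disk_2^{\BU(1)}$-algebra.
\end{corollary}
\begin{proof}
Use $\BSU(n)\to\BU$. The Thom spectrum of its double loop map
$\Omega\mathrm{SU}(n)\to\Z\times\BU$ is $X(n)$ \cite[\S 3]{Ravenel}.
\end{proof}

\begin{corollary}\label{cor:poly}
$\mathbb{S}[x_{2n}]$ is a $\Disk_2^{\BU(1)}$-algebra. The same holds in graded
spectra, with $x_{2n}$ in weight one.
\end{corollary}
\begin{proof}
Use the map $\C P^\infty\to\BU$ classifying $\mathcal{O}(n)-1$. The algebra
$\Omega^\C\C P^\infty$ is the discrete monoid $\Z$, so we may restrict to the
submonoid $\mathbb{N}$. The resulting map $\mathbb{N}\to\Pic(\Sp)$ sends $1$ to
$S^{2n}$. Its Thom spectrum is $\bigoplus_{j\ge0}S^{2nj}$, the free
$\E_1$-algebra $\mathbb{S}[x_{2n}]$. For the graded version, pair this map with
$\mathbb{N}\subset\Z$ and take the colimit of
$\mathbb{N}\to\Z\times\Pic(\Sp)\to\Sp^{\mathrm{gr}}$.
\end{proof}

\section{Wilson Spaces}

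From now on $k=\mathbb{F}_p$, $R=\MU_{(p)}$, and homology has coefficients in
$k$ unless others are shown. We write $A[Y]=A\otimes\Sigma^\infty_+Y$.

\subsection{Review of the double suspension}

\begin{definition}
An $\E_\infty$-ring $A$ is \emph{polynomial} if $\pi_*A$ is a polynomial ring
over $\Z_{(p)}$ or $k$ on classes of positive even degree, finitely many in each
degree. Let $\mathfrak{m}\subset\pi_*A$ be the kernel of the unique map
$A\to k$, and put
\[
T(A)=\mathfrak{m}/\mathfrak{m}^2,\qquad K(A)=k\otimes_Ak,\qquad
L(A)=\pi_*(k\otimes_{K(A)}k)=\THH_*(k/A).
\]
\end{definition}

Since $K(A)$ is an augmented commutative $k$-algebra, $L(A)$ is a connected
commutative Hopf algebra. The edge maps in filtration one of the two bar
spectral sequences give $\sigma\colon T_*(A)\to\pi_{*+1}K(A)$ and
$\sigma^2\colon T_*(A)\to L_{*+2}(A)$.

\begin{lemma}\label{lem:susp}
If $A$ is polynomial, then $\pi_*K(A)$ is exterior on $\sigma T(A)$. The map
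$\sigma^2$ is an isomorphism onto the primitives of $L(A)$, and the dual algebra
$L(A)^\vee$ is a domain concentrated in even degrees.
\end{lemma}
\begin{proof}
As $\mathfrak{m}$ is generated by a regular sequence,
$\mathrm{Tor}^{\pi_*A}(k,k)$ is exterior on a copy of $T(A)$ in filtration one.
The first spectral sequence is multiplicative, so it collapses. Each
$(\sigma t)^2$ has positive even degree and filtration at most one, so it is
zero. This proves the first claim.

The dual of the second spectral sequence is a spectral sequence of algebras
converging to $L(A)^\vee$. Its $E_2$-page, $\mathrm{Ext}_{\pi_*K(A)}(k,k)$, is
polynomial on the dual of $\sigma^2T(A)$ in filtration one. This lies in even
total degrees, so there are no differentials. Hence $L(A)^\vee$ is a domain,
and its indecomposables are dual to $\sigma^2T(A)$.
\end{proof}

The $p$th power of a primitive is primitive, so we may make the following
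definition.

\begin{definition}
The linear operator $\Phi\colon T_{2i}(A)\to T_{2p(i+1)-2}(A)$ is given by
$\sigma^2\Phi t=(\sigma^2t)^p$.
\end{definition}

Note that $\Phi$ strictly raises degrees. Each bar construction uses up one
direction of an $\E_n$-structure. An $\E_4$-map between polynomial rings
therefore induces an $\E_3$-map on $K$, and a ring map on $L$ compatible with
$\sigma^2$. \emph{So $\E_4$-maps commute with $\Phi$.} If $g$ is a map of
$\E_n$-$k$-algebras with $n\ge4$, then $L(g)$ is induced by the
$\E_{n-2}$-$k$-algebra map $\mathrm{Bar}^2(g)$, and it also preserves
coproducts.

For a connected infinite loop space $Y$ with $k[Y]$ polynomial, we write
$T(Y)=T(k[Y])$ for the indecomposables of $H_*(Y)$. Here
$\mathrm{Bar}^2k[Y]=k[\B^2Y]$, so $L(k[Y])$ is the Hopf algebra $H_*(\B^2Y)$ and
$\sigma^2$ is the double homology suspension. In particular, $\Phi$ is injective
on $T(Y)$ whenever $H_*(\B^2Y)$ is a domain. This applies to $\BU$, because
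$\B^2\BU\simeq\BSU$ and $H_*(\BSU)$ is a subring of $H_*(\BU)$.

\begin{lemma}[Milnor--Moore]\label{lem:mm}
Let $H$ be a connected commutative Hopf algebra over $k$ which is a domain
concentrated in even degrees. Every decomposable primitive of $H$ is the $p$th
power of a primitive.
\end{lemma}
\begin{proof}
It is a $p$th power $y^p$ by \cite[Proposition 4.21]{MM}. The element
$\Delta y-y\otimes1-1\otimes y$ then has vanishing $p$th power, and
$H\otimes H$ is reduced because $k$ is perfect.
\end{proof}

\subsection{Two calculations}
We recall Milnor's results \cite{Milnor}. The ring $R$ is polynomial, and $T(R)$
has a basis $x_0=p,x_1,x_2,\dots$ with $|x_i|=2i$. We may take $x_{p^j-1}=v_j$.
Consider the Hurewicz map $\eta\colon R\to k\otimes R\simeq k[\BU]$, where the
equivalence is the $\E_\infty$ Thom isomorphism. Then $\eta_*x_i\in T(\BU)$ is
zero if and only if $i+1$ is a power of $p$.

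\begin{lemma}\label{lem:mu}
$\Phi$ is injective on $T(R)$. That is, $\Phi x_i$ is a nonzero multiple of
$x_{p(i+1)-1}$.
\end{lemma}
\begin{proof}
If $i+1$ is not a power of $p$, then $\eta_*\Phi x_i=\Phi\eta_*x_i\ne0$. For the
remaining degrees it suffices to show that $\sigma^2x_0$ is not nilpotent.

B\"okstedt periodicity states that $\THH_*(k)=k[u]$ with $|u|=2$ (see
\cite{KN}). By base change,
\[
\THH(k/R)\simeq\THH(k)\otimes_\Lambda k,\qquad\text{where }
\Lambda=k\otimes_R\THH(R)\simeq K(k\otimes R).
\]
By Lemma \ref{lem:susp}, $\pi_*\Lambda$ is exterior on odd classes, and these
act by zero on $k[u]$. The spectral sequence for this tensor product therefore
starts with $k[u]\otimes\mathrm{Tor}^{\pi_*\Lambda}(k,k)$. This is even, so
there are no differentials and $k[u]\to L(R)$ is injective. Finally, $L_2(R)$
consists of primitives, so it is spanned by $\sigma^2x_0$.
\end{proof}

\begin{theorem}[{Wilson \cite[Theorem 3.3]{Wilson}; see also \cite[\S 3.1]{HRW}}]
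For $j\ge1$, the integral homology of $W_j=\Omega^\infty\Sigma^{2j}\MU$ is a
polynomial ring on generators of positive even degree, finitely many in each
degree.
\end{theorem}

By a \emph{Wilson space} we mean an infinite loop space
$W=\prod_{j\ge1}W_j^{a_j}$ with each $a_j$ a nonnegative integer. Such a space
has even cells, and $\B^2W$ is again a Wilson space. The ring $k[W]$ is
polynomial. So is $R[W]$, since its Atiyah--Hirzebruch spectral sequence
collapses. The augmentation $R[W]\to R$ and the reduction $R[W]\to k[W]$ give a
$\Phi$-linear isomorphism
\[
T(R[W])\cong T(R)\oplus T(W).
\]
Let $s\colon T(W)\to T(\B^2W)$ be $\sigma^2$ followed by the projection to
indecomposables.

\begin{lemma}\label{lem:exact}
Let $W$ be a Wilson space.
\begin{enumerate}
\item The sequence
$0\to T(W)\xrightarrow{\Phi}T(W)\xrightarrow{s}T(\B^2W)$ is exact.
\item The image of $s$ contains every class that pairs to zero with the $p$th
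powers of all primitives in $H^*(\B^2W)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:susp}, $s$ is the map from the primitives of $H_*(\B^2W)$ to
its indecomposables. This ring is a domain, so (1) follows from Lemma
\ref{lem:mm}. The image of $s$ is the annihilator of the kernel of the dual map,
that is, of the decomposable primitives in $H^*(\B^2W)$. This ring is a domain
by Lemma \ref{lem:susp}, so (2) also follows from Lemma \ref{lem:mm}.
\end{proof}

\subsection{Maps out of Wilson spaces}
Let $W$ be a Wilson space, $A$ a polynomial $\E_\infty$-$R$-algebra, and
$r\ge2$. A pointed map
\[
g\colon\B^{2r}W\to\Omega^\infty\Sigma^{2r}\gl_1A
\]
loops to an $\E_{2r}$-map $W\to\GL_1A$, and so gives a map of
$\E_{2r}$-$R$-algebras $R[W]\to A$. We call the latter $g$ as well, and write
$g_*\colon T(W)\to T(A)$ for the $\Phi$-linear map it induces.

\begin{lemma}\label{lem:disk}
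If $V$ has dimension $2r$, then $g\colon R[W]\to A$ refines to a map of
$\Disk_V$-$R$-algebras.
\end{lemma}
\begin{proof}
The space $X=\B^{2r}W$ has even cells, and both $W$ and $\GL_1A$ are infinite
loop spaces of even spectra. Apply Proposition \ref{prop:refine} to the identity
of $X$ and to $g$. This gives maps of $\Disk_V$-algebras
$W\xleftarrow{\sim}\Omega^VX\to\GL_1A$. Now compose with the $\E_\infty$-map
$R[\GL_1A]\to A$.
\end{proof}

\begin{lemma}\label{lem:adjust}
Let $i\ge1$, and let $\theta\colon T_{2i}(W)\to T_{2i}(A)$ be a linear map which
vanishes on the kernel of the homology suspension
$\sigma^{2r}\colon T_{2i}(W)\to H_{2i+2r}(\B^{2r}W)$. There is a pointed map
$h\colon\B^{2r}W\to\Omega^\infty\Sigma^{2r}\tau_{\ge2i}\gl_1A$ such that
\[
(g+h)_*=g_*\ \text{ in degrees below }2i,\qquad
(g+h)_*=g_*+\theta\ \text{ in degree }2i.
\]
The first equality holds for every map $h$ with this source and target.
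\end{lemma}
\begin{proof}
Put $X=\B^{2r}W$. Extend $\theta$ over $H_{2i+2r}(X)$. As the integral homology
of $X$ is free, the extension lifts to a homomorphism
$\phi\colon H_{2i+2r}(X;\Z)\to\pi_{2i}A$. Regard $\phi$ as a class in
$H^{2i+2r}(X;\pi_{2i}\gl_1A)$. The obstruction to lifting it to a map $h$ lies
in $\pi_{-1}\mathrm{map}(\Sigma^\infty X,\Sigma^{2r}\tau_{\ge2i+2}\gl_1A)$,
which is zero by Lemma \ref{lem:even}.

Let $\hat g,\hat h\colon W\to\Omega^\infty A$ be the looped maps, so that $g+h$
loops to the pointwise product $\hat g\hat h$. The map $\hat h-1$ lifts to
$\Omega^\infty\tau_{\ge2i}A$, with leading term
$\phi\sigma^{2r}\in H^{2i}(W;\pi_{2i}A)$. The same is true of
$\hat g\hat h-\hat g=\hat g(\hat h-1)$, because $\hat g$ lands in the component
of $1$. So the difference of the two $R$-module maps $R[W]\to A$ factors through
$\tau_{\ge2i}A$. It vanishes on homotopy groups below degree $2i$, whatever $h$
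is, and in degree $2i$ it is
\[
\pi_{2i}R[W]\to H_{2i}(W;\Z_{(p)})\xrightarrow{\phi\sigma^{2r}}\pi_{2i}A.
\]
This induces $\theta$ on $T_{2i}(W)$.
\end{proof}

We may thus build $g$ one degree at a time, as a sum of corrections
$h_1+h_2+\cdots$ with $h_i$ as in the lemma. Indeed, the partial sums define a
compatible system of maps to the Postnikov truncations of
$\Sigma^{2r}\gl_1A$, and hence a map $g$ to their limit. The difference
$g-(h_1+\dots+h_i)$ lifts to $\Sigma^{2r}\tau_{\ge2i+2}\gl_1A$, so it has no
effect on $T(W)$ in degrees up to $2i$.

\begin{proposition}\label{prop:realize}
For $r=2$, every $\Phi$-linear map $\alpha\colon T(W)\to T(A)$ of graded vector
spaces has the form $g_*$.
\end{proposition}
\begin{proof}
Suppose that $g_*=\alpha$ below degree $2i$. Both maps commute with $\Phi$, so in
degree $2i$ the difference $\theta=\alpha-g_*$ vanishes on the image of $\Phi$.
That image is the kernel of $\sigma^4=\sigma^2s$, by Lemmas \ref{lem:susp} and
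\ref{lem:exact}(1). Apply Lemma \ref{lem:adjust} and continue.
\end{proof}

\section{Truncated Brown-Peterson Spectra}

Following \cite{HW}, a $p$-local $\MU$-algebra $B$ is a \emph{form of}
$\BPn{n}$ if the composite
\[
\Z_{(p)}[v_1,\dots,v_n]\subseteq\BP_*\subseteq\pi_*R\to\pi_*B
\]
is an isomorphism. We allow $n=\infty$.

\subsection{Counting generators}
For $0\le n\le\infty$, let $S_n$ be the set of positive integers other than the
numbers $p^j-1$ with $1\le j\le n$. It is closed under $i\mapsto p(i+1)-1$.

\begin{lemma}\label{lem:count}
There are Wilson spaces $W'$ and $W(n)$, for $0\le n\le\infty$, and
$\Phi$-linear isomorphisms
\[
\alpha_n\colon T(W(n))\xrightarrow{\ \cong\ }M_n,\qquad\text{where }
M_n=k\{x_i:i\in S_n\}\oplus T(W')\subset T(R[W']).
\]
\end{lemma}
\begin{proof}
The series $q_j=\sum_i\dim T_{2i}(W_j)\,z^i$ has leading term $z^j$. Hence there
are unique integers $a_{n,j}$ with
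\[
\sum_{i\in S_n}z^i=\sum_{j\ge1}a_{n,j}\,q_j.
\]
The integer $a_{n,j}$ depends only on $S_n\cap[1,j]$. We can therefore choose
$b_j\ge0$ such that $a_{n,j}+b_j\ge0$ for all $n$. Set $W'=\prod W_j^{b_j}$ and
$W(n)=\prod W_j^{a_{n,j}+b_j}$. Then $T(W(n))$ and $M_n$ have the same dimension
in each degree.

The operator $\Phi$ preserves $M_n$, and it is injective on both spaces by Lemmas
\ref{lem:mu} and \ref{lem:exact}(1). Suppose $\alpha_n$ has been defined below
degree $2i$. In degree $2i$, the rule $\alpha_n\Phi=\Phi\alpha_n$ defines an
isomorphism between the two images of $\Phi$. Extend it to an isomorphism in any
way.
\end{proof}

We fix these choices, and put $A=R[W']$.

\begin{lemma}\label{lem:koszul}
Let $W$ be a Wilson space, and let $g\colon R[W]\to A$ and
$\epsilon\colon R[W]\to R$ be maps of $\E_4$-$R$-algebras. Suppose that
$\epsilon_*$ vanishes on $T(W)$, and that $g_*$ maps $T(W)$ isomorphically onto a
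complement of $k\{p,v_1,\dots,v_n\}$ in $T(A)$. Then $A\otimes_{R[W]}R$ is a form
of $\BPn{n}$.
\end{lemma}
\begin{proof}
Choose polynomial generators $w_j$ for $\pi_*R[W]$ over $\pi_*R$ which represent
a basis of $T(W)$. Replacing $w_j$ by $w_j-\epsilon(w_j)$ does not change its
class, so we may assume that $\epsilon(w_j)=0$. The Koszul complex on the $w_j$
then resolves $\pi_*R$.

The elements $p,v_1,\dots,v_n$ and $g(w_j)$ form a basis of $T(A)$. By
Nakayama's lemma and a comparison of ranks, $v_1,\dots,v_n$ and the $g(w_j)$ are
polynomial generators of $\pi_*A$ over $\Z_{(p)}$. Thus the $g(w_j)$ form a
regular sequence, the higher Tor groups vanish, and
\[
\pi_*(A\otimes_{R[W]}R)=\pi_*A/(g(w_j))_j=\Z_{(p)}[v_1,\dots,v_n].\qedhere
\]
\end{proof}

\subsection{Main result}

\begin{theorem}\label{thm:bpn}
There is a tower $\cdots\to B_1\to B_0$ of $\Disk_3^{\BU(1)}$-$\MU$-algebras in
which $B_n$ is a form of $\BPn{n}$.
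\end{theorem}
\begin{proof}
Put $P_n=R[W(n)]$, and note that $M_n\subset M_{n-1}$. By Proposition
\ref{prop:realize} and Lemma \ref{lem:disk}, there are maps of
$\Disk_{\C\oplus\R^2}$-$R$-algebras
\[
\cdots\to P_2\to P_1\to P_0\to A
\]
such that $P_0\to A$ induces $\alpha_0$ on $T(W(0))$ and $P_n\to P_{n-1}$
induces $\alpha_{n-1}^{-1}\alpha_n$ on $T(W(n))$. The composite $P_n\to A$ then
induces $\alpha_n$. The composite of $P_n\to P_0$ with the augmentation
$P_0\to R$ vanishes on $T(W(n))$. By Construction \ref{con:tensor}, the objects
$B_n=A\otimes_{P_n}R$ form a tower of $\Disk_{\C\oplus\R}$-$R$-algebras. Lemma
\ref{lem:koszul} identifies their homotopy groups.
\end{proof}

\section{The Brown-Peterson Spectrum}

For $\BP$ we make the same construction with $r=3$. The kernel of $\sigma^6$ is
larger than the image of $\Phi$, so there is one more thing to check. We check
it in homology.

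\subsection{The sixfold suspension}
Write $W=W(\infty)$, $M=M_\infty$, and $Y=\BU\times W'$. Thus
$T(A)=k\{p,v_1,v_2,\dots\}\oplus M$ and $k\otimes A\simeq k[Y]$.

The Hurewicz map $R[W]\to k\otimes R[W]\simeq k[\BU\times W]$ induces
\[
\eta_*\oplus\mathrm{id}\colon T(R)\oplus T(W)\to T(\BU)\oplus T(W),
\]
because it commutes with the unit and augmentation of the group ring and with
reduction to $k[W]$. The same holds for $W'$. In particular $T(A)\to T(Y)$ kills
$p,v_1,v_2,\dots$ and is injective on $M$. We identify $M$ with its image.

Given $g\colon\B^6W\to\Omega^\infty\Sigma^6\gl_1A$, consider the map of
$\E_6$-$k$-algebras
\[
\gamma\colon k[W]\to k\otimes R[W]\xrightarrow{k\otimes g}k\otimes A\simeq k[Y].
\]
By naturality of the Hurewicz map, $\gamma_*\colon T(W)\to T(Y)$ lands in $M$,
and is the $M$-component of $g_*$.

\begin{proposition}\label{prop:six}
If $\gamma_*\colon T(W)\to M$ is bijective below degree $2i$, then it is
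injective on the kernel of $\sigma^6$ in degree $2i$.
\end{proposition}
\begin{proof}
Let $Y'=\BU\times\B^2W'$. The inclusion $\BSU\to\BU$ gives an infinite loop map
$\iota\colon\B^2Y\to Y'$. The composite
\[
\delta\colon k[\B^2W]\xrightarrow{\mathrm{Bar}^2(\gamma)}k[\B^2Y]
\xrightarrow{\iota}k[Y']
\]
is a map of $\E_4$-$k$-algebras, and induces a map of Hopf algebras on homology.
Let $s'\colon T(Y)\to T(Y')$ be $\iota_*\sigma^2$ followed by the projection to
indecomposables. Then $\delta_*s=s'\gamma_*$. Moreover $\delta_*$ commutes with
$\Phi$, which is injective on $T(Y')=T(\BU)\oplus T(\B^2W')$.

\emph{Step 1: an element of $M$ killed by $s'$ lies in $\Phi M$.}
The map $s'$ respects the two summands, and on $T(W')$ the claim is Lemma
\ref{lem:exact}(1). Suppose that $s'x_j=0$ with $j\in S_\infty$. Then
$\sigma^2x_j$ is a nonzero primitive of $H_*(\BSU)\subset H_*(\BU)$ which is
decomposable in $H_*(\BU)$. By Lemma \ref{lem:mm} it is a $p$th power, so
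$j+1=p(l+1)$ for some $l\ge0$. Here $l\in S_\infty$, since $j+1$ is not a power
of $p$. By Lemma \ref{lem:mu}, $x_j$ is a multiple of $\Phi x_l$.

\emph{Step 2: $\delta_*\colon T(\B^2W)\to T(Y')$ is injective in degrees up to
$2i$.}
If not, let $y$ be a nonzero element of its kernel, of least degree $e\le2i$.
Dually, $\delta^*$ is surjective on primitive cohomology classes below degree
$e$. Every $p$th power of a primitive that lies in $H^e(\B^2W)$ is therefore the
image of a primitive under $\delta^*$, and so pairs to zero with $y$. By Lemma
\ref{lem:exact}(2), $y=st$ for some $t$ of degree $e-2<2i$. Now
$s'\gamma_*t=\delta_*y=0$, so $\gamma_*t\in\Phi M$ by Step 1. As $\gamma_*$ is
bijective in these degrees, $t\in\Phi T(W)$. But then $y=st=0$, a contradiction.

\emph{Step 3.}
Let $t\in T_{2i}(W)$ satisfy $\sigma^6t=0$ and $\gamma_*t=0$. Since
$\sigma^6=\sigma^2ss$ and $\sigma^2$ is injective, $sst=0$. Lemma
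\ref{lem:exact}(1) for $\B^2W$ gives $st=\Phi y$, with $y$ of degree at most
$2i$. Then
\[
\Phi\delta_*y=\delta_*st=s'\gamma_*t=0.
\]
So $\delta_*y=0$, and $y=0$ by Step 2. Thus $st=0$, and $t=\Phi t'$ with $t'$ of
degree below $2i$. Finally $\Phi\gamma_*t'=\gamma_*t=0$ forces $\gamma_*t'=0$,
and hence $t'=0$.
\end{proof}

\subsection{Main result}

\begin{theorem}\label{thm:bp}
$\BP$ admits the structure of a $\Disk_5^{\BU(2)}$-$\MU$-algebra.
\end{theorem}
\begin{proof}
We build $g\colon\B^6W\to\Omega^\infty\Sigma^6\gl_1A$ one degree at a time, so
that $\gamma_*\colon T(W)\to M$ is bijective. Both spaces vanish in degree zero.
Suppose that $\gamma_*$ is bijective below degree $2i$. By Proposition
\ref{prop:six}, its restriction to the kernel of $\sigma^6$ in degree $2i$ is
injective. This restriction extends to an isomorphism
$\beta\colon T_{2i}(W)\to M_{2i}$, since the dimensions agree by Lemma
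\ref{lem:count}. Apply Lemma \ref{lem:adjust} with $\theta=\beta-\gamma_*$,
regarded as a map to $M\subset T(A)$, and continue.

The resulting $g_*$ maps $T(W)$ isomorphically onto a complement of
$k\{p,v_1,v_2,\dots\}$. By Lemma \ref{lem:disk}, $g\colon R[W]\to A$ refines to
a map of $\Disk_{\C^2\oplus\R^2}$-$R$-algebras. Using the augmentation
$R[W]\to R$, Construction \ref{con:tensor} makes $B=A\otimes_{R[W]}R$ a
$\Disk_{\C^2\oplus\R}$-$R$-algebra. By Lemma \ref{lem:koszul}, Quillen's map
$\BP\to R$ followed by the unit $R\to B$ is an isomorphism on homotopy groups.
It is therefore an equivalence of homotopy ring spectra.
\end{proof}

\begin{warning}
These constructions involve many choices. We do not claim that the unit
$\MU\to\BP$ is the $p$-typical orientation, nor that a prescribed form of
$\BPn{n}$ occurs in Theorem \ref{thm:bpn}.
\end{warning}

\end{document}
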